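\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pol}{\mathcal{P}}
\newcommand{\SM}{\mathrm{SM}}

\begin{document}

\begin{center}
{\bf COUNTING LATTICE POINTS IN SCHUBERT MATROID\\ POLYTOPES BY SORTING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm

\noindent{\sc Abstract.}
In this paper, we present a short proof of the formula of Fan and Li for the Ehrhart polynomial of a Schubert matroid. We write a lattice point as a sorted word and cut the word into rows of length $t$. The columns of the resulting array are bases, and this determines the lattice points in the $t$-th dilation of the matroid polytope. The argument starts from the definitions and requires neither key polynomials nor any theorem on polyhedra.

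\section{Introduction}

Fix a nonempty set $S=\{s_1<\cdots<s_k\}\subseteq[n]:=\{1,\ldots,n\}$. The bases of the {\it Schubert matroid} $\SM_n(S)$ are the sets $T=\{b_1<\cdots<b_k\}\subseteq[n]$ such that $b_p\le s_p$ for every $p$. These matroids go back to Crapo \cite{Crapo}, and they belong to the lattice path matroids of Bonin, de Mier and Noy \cite{BMN}. Write $e_T\in\{0,1\}^n$ for the indicator vector of $T$. The {\it matroid polytope} of $\SM_n(S)$ is
\[
\Pol=\mathrm{conv}\{e_T\colon T\text{ is a basis of }\SM_n(S)\},
\]
and its {\it Ehrhart polynomial} takes the value $i(\SM_n(S),t)=|t\Pol\cap\mathbb{Z}^n|$ at each positive integer $t$.

By a theorem of Derksen and Fink \cite{DF}, these polynomials span the Ehrhart polynomials of all matroids over $\mathbb{Z}$. Fan and Li \cite{FL} found a formula for $i(\SM_n(S),t)$ and deduced from it that several families of Schubert matroids have positive Ehrhart coefficients. Such positivity fails for general matroids, as shown by Ferroni \cite{Fer}, but Ferroni, Morales and Panova \cite{FMP} have recently established it for all lattice path matroids.

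In this paper, we give a self-contained proof of the formula of Fan and Li. We state it in their notation. A coordinate with index larger than $s_k$ vanishes on $\Pol$, so we may assume that $n=s_k$. Recording the lengths of the runs of zeros and ones in $e_S$, we write
\[
e_S=(0^{r_1},1^{r_2},\ldots,0^{r_{2m-1}},1^{r_{2m}}),\qquad r(S)=(r_1,\ldots,r_{2m}),
\]
where only $r_1$ is allowed to be zero. For $1\le j\le m$, put
\[
u_j=\min\Big\{r_{2j-1},\ \sum_{i=j+1}^m r_{2i}\Big\},\qquad
v_j=\min\Big\{r_{2j},\ \sum_{i=1}^{j-1} r_{2i-1}\Big\}.
\]
For integers $a,b,t\ge0$ with $a+b\ge1$ and any integer $c$, put
\begin{equation}\label{F}
F(a,b,c,t)=\sum_{j=0}^{a+b}(-1)^j\binom{a+b}{j}\binom{(t+1)(b-j)+a+c-1}{a+b-1},
\end{equation}
with the understanding that $\binom{p}{q}=0$ whenever $p<q$.

\begin{theo}[Fan and Li {\cite[Theorem 1.1]{FL}}]\label{main}
If $r(S)=(r_1,\ldots,r_{2m})$, then for every positive integer $t$,
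\begin{equation}\label{formula}
i(\SM_n(S),t)=\sum_{(c_1,\ldots,c_m)}\ \prod_{j=1}^m F(r_{2j-1},r_{2j},c_j,t).
\end{equation}
The sum runs over the integer sequences satisfying
\begin{equation}\label{ballot}
c_1+\cdots+c_j\ge0\quad(1\le j\le m),\qquad c_1+\cdots+c_m=0,
\end{equation}
and
\begin{equation}\label{bounds}
-tv_j\le c_j\le tu_j\quad(1\le j\le m).
\end{equation}
\end{theo}

For instance, $r(S)=(n-k,k)$ gives the uniform matroid $U_{k,n}$. The sum then consists of the single term $F(n-k,k,0,t)$, which is the formula of Katzman \cite{Kat}.

The substance of Theorem \ref{main} lies in deciding which integer vectors belong to $t\Pol$. Fan and Li identify $t\Pol$ with the Newton polytope of a key polynomial. They then apply the saturation theorem of Fink, M\'esz\'aros and St.\,Dizier \cite{FMS} and the rule of Kohnert \cite{Koh}, and finish with an analysis of Kohnert diagrams in three cases.

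A shorter route passes through the description of lattice path matroid polytopes by inequalities on partial sums. This description was stated by Bidkhori \cite{Bid} and proved by Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in \cite[Theorems 3.3 and 3.4]{KMR}, by an induction over the boundary of the polytope that involves minors and direct sums. Li and Shao \cite[Lemma 2.2]{LS} derive it, in greater generality, from the integrality theorem for totally unimodular matrices. Morales \cite{Mor} uses an inequality description to compute the Ehrhart function of Schubert matroids.

Our proof replaces these tools by one explicit step, which splits an integer vector into $t$ bases. No induction, case distinction or integrality theorem is needed. The step itself is not new. It is the sorting operation of Sturmfels \cite[Chapter 14]{Stu}, which Lam and Postnikov \cite{LP} applied to matroid polytopes. Up to the order of the columns, it is also the filling from which Fan and Li build their Kohnert diagrams. The point of this paper is that sorting alone suffices: its output is directly a list of bases, so the theory surrounding it can be omitted. The final count by blocks follows \cite{FL}.

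The paper is arranged as follows. Section 2 contains two elementary observations, on the bases of $\SM_n(S)$ and on the numbers $F(a,b,c,t)$. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

For $0\le j\le m$, set
\[
d_j=r_1+r_2+\cdots+r_{2j},\qquad k_j=r_2+r_4+\cdots+r_{2j},
\]
so that $d_0=k_0=0$, $d_m=n$ and $k_m=k$. For $j\ge1$, we call $I_j=\{d_{j-1}+1,\ldots,d_j\}$ the $j$-th {\it block}. It has $r_{2j-1}+r_{2j}$ elements, of which exactly the last $r_{2j}$ lie in $S$. Hence
\begin{equation}\label{runs}
s_p=d_j-(k_j-p)\qquad\text{for } k_{j-1}<p\le k_j.
\end{equation}

\begin{lem}\label{bases}
A $k$-subset $T$ of $[n]$ is a basis of $\SM_n(S)$ if and only if $|T\cap[d_j]|\ge k_j$ for $1\le j\le m$.
\end{lem}

\begin{proof}
For $T=\{b_1<\cdots<b_k\}$, the condition says that $b_{k_j}\le d_j$. It is necessary because $d_j=s_{k_j}$. It is sufficient because, by \eqref{runs}, it gives $b_p\le b_{k_j}-(k_j-p)\le s_p$ for $k_{j-1}<p\le k_j$.
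\end{proof}

The second observation is the classical count of compositions with bounded parts.

\begin{lem}\label{dice}
The number of vectors in $\{0,1,\ldots,t\}^{a+b}$ with coordinate sum $bt+c$ is $F(a,b,c,t)$. In particular, $F(a,b,c,t)=0$ unless $-bt\le c\le at$.
\end{lem}

\begin{proof}
This number is the coefficient of $z^{bt+c}$ in
\[
(1+z+\cdots+z^t)^{a+b}=\sum_{j=0}^{a+b}(-1)^j\binom{a+b}{j}\frac{z^{(t+1)j}}{(1-z)^{a+b}}.
\]
For every integer $q$, the coefficient of $z^q$ in $(1-z)^{-(a+b)}$ is $\binom{q+a+b-1}{a+b-1}$. Taking $q=bt+c-(t+1)j$ in the $j$-th term gives \eqref{F}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin by determining the lattice points of $t\Pol$.

\begin{lem}\label{sort}
A vector $x\in\mathbb{Z}^n$ lies in $t\Pol$ if and only if $0\le x_i\le t$ for all $i$ and
\begin{equation}\label{prefix}
x_1+\cdots+x_{d_j}\ge k_jt\quad(1\le j\le m),\qquad x_1+\cdots+x_n=kt.
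\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{bases}, these linear conditions hold at $te_T$ for every basis $T$. So they hold on the convex hull $t\Pol$ of those points.

Conversely, suppose that $x\in\mathbb{Z}^n$ satisfies them. Write the word $1^{x_1}2^{x_2}\cdots n^{x_n}$, row by row, in an array with $k$ rows and $t$ columns, and let $T_1,\ldots,T_t$ be the sets of entries in the columns. Equal letters are consecutive in the word and there are at most $t$ of each, so no column repeats a letter. Thus each $T_l$ is a $k$-subset of $[n]$, and $x=e_{T_1}+\cdots+e_{T_t}$. By \eqref{prefix}, the first $k_jt$ letters of the word are at most $d_j$. They fill the first $k_j$ rows, so $|T_l\cap[d_j]|\ge k_j$ for all $l$ and $j$. By Lemma \ref{bases} every $T_l$ is a basis, and therefore $x/t=\frac1t\sum_l e_{T_l}\in\Pol$.
\end{proof}

As an illustration, take $S=\{2,5,6\}$, $t=3$ and $x=(2,2,0,3,1,1)$. The word and its array are
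\[
112244456\quad\longrightarrow\quad
\begin{array}{|c|c|c|}
\hline 1&1&2\\
\hline 2&4&4\\
\hline 4&5&6\\
\hline
\end{array}\ ,
\]
and the columns $\{1,2,4\}$, $\{1,4,5\}$, $\{2,4,6\}$ are bases of $\SM_6(S)$.

It remains to count the vectors described in Lemma \ref{sort}.

\begin{proof}[Proof of Theorem \ref{main}]
Group the vectors $x\in\{0,1,\ldots,t\}^n$ according to the numbers
\[
c_j=\sum_{i\in I_j}x_i-r_{2j}t\qquad(1\le j\le m).
\]
Since $c_1+\cdots+c_j=x_1+\cdots+x_{d_j}-k_jt$, Lemma \ref{sort} says that $x\in t\Pol$ exactly when \eqref{ballot} holds. Once $(c_1,\ldots,c_m)$ is fixed, the blocks of $x$ are chosen independently, and Lemma \ref{dice} gives $F(r_{2j-1},r_{2j},c_j,t)$ choices for the $j$-th block. This proves \eqref{formula} with the sum taken over all integer sequences satisfying \eqref{ballot}.

Imposing \eqref{bounds} removes only zero terms. Indeed, in a nonzero term we have $-tr_{2i}\le c_i\le tr_{2i-1}$ for all $i$, by Lemma \ref{dice}. Combining this with \eqref{ballot}, we get
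\[
-t\sum_{i<j}r_{2i-1}\ \le\ -\sum_{i<j}c_i\ \le\ c_j\ \le\ -\sum_{i>j}c_i\ \le\ t\sum_{i>j}r_{2i}.
\]
Together with $-tr_{2j}\le c_j\le tr_{2j-1}$, this is \eqref{bounds}.
\end{proof}

\noindent{\bf Remark.}
Two known facts come out of Lemma \ref{sort} as by-products. Its proof shows that every lattice point of $t\Pol$ is a sum of $t$ vertices of $\Pol$, which is the integer decomposition property. Moreover, the conditions of the lemma with $t=1$ define a polytope $Q\supseteq\Pol$ with rational vertices. Clearing the denominators of a vertex and applying the lemma shows that this vertex lies in $\Pol$. Hence $Q=\Pol$, which recovers the inequality description of Schubert matroid polytopes.

\end{document}
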